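\documentclass{article}
\usepackage[left=2.5cm,right=2.5cm,top=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\lapl}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\dist}{\mathsf{d}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remark}{Remark}

\title{Cutoff for Glauber dynamics of the discrete Gaussian Free Field\\ on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

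\begin{document}
\maketitle

\begin{abstract}
We consider the heat-bath Glauber dynamics for the Discrete Gaussian Free Field on a finite weighted graph, started from the worst initial condition of energy at most $r$. With no assumption on the graphs or on $r$, we prove that cutoff occurs if and only if the product of the spectral gap $\lambda$ and the mixing time diverges. In particular, there is cutoff whenever $r$ and the number of vertices diverge. We also extend the mixing profile that Bristiel obtained for super-harmonic functions to all initial conditions, and to a much wider range of energies. For boxes of side $n$ in $\mathbb Z^d$, $d\geq1$, and $r\to\infty$, this profile holds exactly when $\log r\ll n^{d+2}$. We confirm three predictions of Ganguly and Gheissari: the profile in dimension two, the cutoff time in higher dimensions, and the absence of cutoff from the flat initial condition.
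\end{abstract}

\section{Introduction}

The \textit{discrete Gaussian Free Field} (\textbf{DGFF}) is the basic model of a random surface above a graph. Its Glauber dynamics repeatedly replaces the height at a random site by the average of the neighboring heights plus a Gaussian variable, and is a discrete counterpart of the stochastic heat equation. That equation decouples in the eigenbasis of the Laplacian, but the Glauber dynamics does not, because the random order of the updates mixes the modes.

We ask whether this dynamics exhibits the \textit{cutoff phenomenon} \cite{AD}, an abrupt convergence to equilibrium. Peres proposed as a criterion the \textit{product condition}: the spectral gap times the mixing time should diverge. The criterion fails in general. It is valid for birth-and-death chains \cite{DLP}, walks on trees \cite{BHP}, exclusion with reservoirs \cite{Sal23} and non-negatively curved diffusions \cite{Sal25}. Pedrotti and Salez \cite{PS} recently showed that it is sufficient in great generality if the gap is replaced by a local Poincar\'e constant, which must then be estimated.

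For the DGFF, cutoff was proved on a segment by Caputo, Labb\'e and Lacoin \cite{CLL}, and on two-dimensional boxes by Ganguly and Gheissari \cite{GG}. The latter authors gave a lower bound on the profile, which they expected to be sharp. They also predicted the cutoff time for $d\geq3$, and that the flat surface mixes in time $O(n^2)$ without cutoff. Bristiel \cite{Bri} then found the profile for super-harmonic initial conditions, in a restricted range of energies, on a class of graphs that contains the boxes of dimension $d\geq3$ and excludes expanders.

In this paper we prove that the product condition characterizes cutoff for the DGFF on every sequence of graphs. We also remove super-harmonicity from the theorem of \cite{Bri}, find its exact range of validity on boxes, and prove the three predictions of \cite{GG}.

\subsection{Discrete Gaussian free field}\label{subsec:dgff}

We use the setting of \cite{Bri}. Let $V$ be a set of $N$ vertices. Let $P$ be the transition matrix on $V$ of a walk killed at a boundary: $P$ is sub-stochastic, has zero diagonal, and is reversible for a positive measure $\pi$. We assume that the Laplacian $\lapl=I-P$ is invertible. Set
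\[
\langle f,g\rangle_\pi=\sum_{x\in V}\pi(x)f(x)g(x),\qquad \cE(f,g)=\langle f,\lapl g\rangle_\pi,\qquad \cE(f)=\cE(f,f).
\]
We call $\cE(f)$ the \textit{energy} of $f$, and say that $f$ is \textit{super-harmonic} if $\lapl f\geq0$. The \textit{spectral gap} $\lambda\in(0,1]$ is the least eigenvalue of $\lapl$, and $\lambda\|f\|_\pi^2\leq\cE(f)\leq2\|f\|_\pi^2$.

\begin{defi}
The DGFF is the probability measure $\Gamma$ on $\R^V$ with density proportional to $e^{-\cE(f)/2}$.
\end{defi}

\subsection{Glauber dynamics}

Every site carries an independent Poisson clock of rate $1$. When the clock at $x$ rings, $h(x)$ becomes $Ph(x)+Z/\sqrt{\pi(x)}$, with $Z$ a fresh standard normal variable. This defines a Markov process $(h_t)_{t\geq0}$, reversible for $\Gamma$. We denote its semigroup by $\scrP_t$.

\subsection{Mixing time}

\begin{defi}
For $r\geq0$ and $\eps\in(0,1)$, set
\[
\dist_r(t)=\sup_{\cE(h)\leq r}\|\delta_h\scrP_t-\Gamma\|_{TV},\qquad \tmix^r(\eps)=\inf\{t\geq0:\dist_r(t)\leq\eps\}.
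\]
A sequence of DGFFs with energies $r_n$ exhibits \textit{cutoff} if $\tmix^{r_n}(1-\eps)/\tmix^{r_n}(\eps)\to1$ for all $\eps\in(0,1/2)$.
\end{defi}

We write $a_n\ll b_n$ for $a_n/b_n\to0$, and often omit the index $n$.

\section{Main results}

For $s\in\R$ set
\[
t_n(s)=\frac{\log r_n}{2\lambda_n}+\frac{s}{\lambda_n},\qquad \Psi(s)=\erf\Big(\frac{e^{-s}}{2\sqrt2}\Big),\qquad \erf(x)=\frac1{\sqrt\pi}\int_{-x}^xe^{-y^2}dy.
\]
We begin with the box $\Lambda_n=\{1,\dots,n-1\}^d$, where $P(x,y)=1/2d$ for neighbors and the reversible measure is the counting measure. Here $\lambda_n=1-\cos(\pi/n)$, so that $1/2\lambda_n=n^2/\pi^2+O(1)$.

\begin{thm}\label{thm:1}
Fix $d\geq1$ and consider the DGFF on $\Lambda_n$.
\begin{itemize}
\item[(a)] For any $r_n\to\infty$ there is cutoff at time $\frac{n^2}{\pi^2}\log r_n$. Moreover,
\[
\dist_{r_n}(t_n(s))\to\Psi(s)\ \text{ for all }s\in\R\qquad\text{if and only if}\qquad \log r_n\ll n^{d+2}.
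\]
\item[(b)] Let $a_n>0$ and $r_n=\frac{\pi^2}{2}\big(\frac8{\pi^2}\big)^dn^{d-2}a_n^2$. If $1\ll\log r_n\ll n^{d+2}$ with $r_n\to\infty$, then for all $s\in\R$,
\[
\sup_{\|h\|_\infty\leq a_n}\|\delta_h\scrP_{t_n(s)}-\Gamma\|_{TV}\to\Psi(s).
\]
\item[(c)] If $r_n$ is bounded, then $\tmix^{r_n}(\eps)=O(n^2)$ for every $\eps$, and there is no cutoff.
\end{itemize}
\end{thm}

In \cite{Bri} the profile of (a) is obtained for super-harmonic functions, $d\geq3$ and $|\Lambda_n|\leq r_n\ll e^n$. For $d=2$ and $a_n=n$, part (b) gives the limit $\erf(\frac2\pi e^{-\pi^2s/2})$ at time $\frac2{\pi^2}n^2\log n+sn^2$, which matches the lower bound of \cite{GG}. For general $d$ and $a_n=n$, it gives the cutoff time $\frac d{\pi^2}n^2\log n$ expected there. Part (c) with $r_n=0$ is their prediction for the flat surface.

On a general graph the range of the profile is controlled by a return probability,
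\[
\kappa=e\cdot\max_{x\in V}e^{-\lapl/\lambda}(x,x)\in[1/N,1].
\]
A similar quantity appears for the exclusion process in \cite{HKS}.

\begin{thm}\label{thm:2}
Consider any sequence of DGFFs with $\lambda_n\to0$, and let $r_n\gg\sqrt{N_n}$.
\begin{itemize}
\item[(a)] For every $\eps\in(0,1)$, we have $\tmix^{r_n}(\eps)\sim\frac1{2\lambda_n}\log r_n$.
\item[(b)] If $\kappa_n\lambda_n\log r_n\to0$, and in particular if $\lambda_n\log r_n\to0$, then $\dist_{r_n}(t_n(s))\to\Psi(s)$ for all $s\in\R$.
\end{itemize}
\end{thm}

The limit in (b) is attained by a non-negative first eigenfunction of energy $r_n$. It is therefore unchanged if we restrict to $\cE(h)=r_n$ or to super-harmonic $h$. This contains the profile of \cite{Bri}, whose hypotheses are $\max(N,\pi(V))\leq r\ll\exp(\lambda^{-1/2})$ and $r\gg\log(1/\lambda)^2/\lambda$. Our condition $\kappa\lambda\log r\to0$ is necessary on boxes, by Theorem \ref{thm:1}(a). The scale $\sqrt N$ cannot be lowered either, see the remark in Subsection \ref{subsec:general}.

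Our principal result has no hypothesis on the graph or on the energy.

\begin{thm}\label{thm:3}
For each $\eps\in(0,1/2)$ there is a constant $C_\eps$ such that, for every DGFF and every $r\geq0$,
\begin{equation}\label{eq:window}
\tmix^r(\eps)-t\leq C_\eps\Big(\sqrt t+\frac{\log(e+\lambda t)}{\lambda}\Big),\qquad\text{where }t=\tmix^r(1-\eps).
\end{equation}
If $t\geq2\log N$, the logarithm in \eqref{eq:window} can be replaced by $1$. For any sequence of DGFFs and any $r_n\geq0$,
\[
\text{cutoff occurs}\qquad\text{if and only if}\qquad\lambda_n\,\tmix^{r_n}(1/4)\to\infty.
\]
In particular, cutoff occurs whenever $N_n\to\infty$ and $r_n\to\infty$.
\end{thm}

\begin{remark}
A term $1/\lambda$ is needed in \eqref{eq:window} by Theorem \ref{thm:1}. So is the term $\sqrt t$. On two vertices with $P(1,2)=P(2,1)=1/2$, the initial condition is contracted by a factor $2$ each time the updated site changes. The number of changes is essentially Poisson of mean $t$, so the window has order $\sqrt t$ as $r\to\infty$. We do not know whether the logarithm is ever needed. We also do not identify the profile on boxes beyond the threshold of Theorem \ref{thm:1}(a).
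\end{remark}

As in \cite{GG,Bri}, we condition on the clocks to get a Gaussian vector, and study its mean (Section \ref{sec:mean}) and covariance (Section \ref{sec:var}). When $\lambda\to0$, an exact energy identity shows that the mean is concentrated, and this gives the profile (Section \ref{sec:profile}). On a general graph the mean need not be concentrated, and we prove cutoff without locating the mixing time (Section \ref{sec:cutoff}).

\section{Properties of the Glauber dynamics}

We fix a DGFF as in Subsection \ref{subsec:dgff}. Let $H$ be the space $\R^V$ with the scalar product $\cE$. \emph{Adjoints, operator norms and covariances are always taken in $H$.} Thus $\Gamma=\cN(0,I)$. Note that $\lapl$ is self-adjoint both in $H$ and in $\ell^2(\pi)$.

\subsection{Decomposition}

The vectors $v_x=\mathbf 1_x/\sqrt{\pi(x)}$ have energy $1$. Let
\[
A_xf=f-\cE(f,v_x)v_x=f-\lapl f(x)\mathbf 1_x.
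\]
This operator replaces $f(x)$ by $Pf(x)$. It is both a matrix with non-negative entries and the orthogonal projection of $H$ onto $v_x^\perp$. We have $\sum_x(I-A_x)=\lapl$, and an update at $x$ reads $h\mapsto A_xh+Zv_x$.

For a \textit{word} $w=x_1\cdots x_k$ with letters in $V$, set $A_w=A_{x_k}\cdots A_{x_1}$. Then $A_w^*=A_{\bar w}$, where $\bar w$ is the reversed word. Let $W_t$ be the word of sites updated up to time $t$, let $\rho_t$ be its law, and set
\[
M_t=A_{W_t},\qquad\Theta_t=M_tM_t^*,\qquad q(t)=\e[\tr\Theta_t].
\]
Starting from $h$, we have $h_t=\mu_t+\sigma_t$. Here $\mu_t=M_th$ is the asynchronous DeGroot dynamics \cite{EPP}, and $\sigma_t$ is the Glauber dynamics started from $0$. Since $A_x(I-\Theta)A_x+(I-A_x)=I-A_x\Theta A_x$, an induction gives
\begin{equation}\label{eq:law}
\mathrm{Law}(h_t\mid W_t)=\cN(\mu_t,I-\Theta_t).
\end{equation}
Also $\e[M_t]=e^{-t\lapl}$. As $\rho_t$ is invariant under reversal, an independent copy $M_t'$ of $M_t$ satisfies
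\begin{equation}\label{eq:double}
M_t^*M_t'\overset{\text{law}}{=}M_{2t}.
\end{equation}
We will use the classical bound \cite{Amit}
\begin{equation}\label{eq:gap}
\Big\|\scrP_tf-\int f\,d\Gamma\Big\|_{L^2(\Gamma)}\leq e^{-\lambda t}\|f\|_{L^2(\Gamma)}.
\end{equation}
Indeed, on the Wiener chaos of order $k\geq1$, minus the generator acts as $\sum_x(I-A_x^{\otimes k})\succeq\lapl\otimes I^{\otimes(k-1)}\succeq\lambda$.

\subsection{Monotonicity}

Write $w\preceq w'$ if $w$ is obtained by deleting letters from $w'$. The next lemma combines the monotonicity exploited in \cite{Bri} with the idea of censoring \cite{PW}.

\begin{lem}\label{lem:mono}
Let $u$ be super-harmonic.
\begin{itemize}
\item[(i)] Every $A_wu$ is super-harmonic, and $0\leq A_{w'}u\leq A_wu$ whenever $w\preceq w'$.
\item[(ii)] The kernel $K_u(w,w')=\cE(A_wu,A_{w'}u)$ is non-increasing in each argument. If $|\lapl h|\leq\lapl u$, then $\cE(A_wh,A_{w'}h)\leq K_u(w,w')$.
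\end{itemize}
\end{lem}

\begin{proof}
Since $\lapl^{-1}=\sum_kP^k$ has non-negative entries, super-harmonic functions are non-negative. The function $\lapl A_xu$ vanishes at $x$ and equals $\lapl u(y)+P(y,x)\lapl u(x)$ at $y\neq x$. So $A_xu$ is super-harmonic, and clearly $A_xu\leq u$. Inserting a letter in a word thus lowers the current function, and the later updates preserve this order. This proves (i).

For (ii), write $\cE(A_wh,A_{w'}h)=\langle\lapl h,A_{w'\bar w}h\rangle_\pi$. With $h=u$, monotonicity follows from (i). The comparison follows because $|\lapl h|\leq\lapl u$ implies $|h|\leq u$.
\end{proof}

\subsection{Gaussian estimates}

Recall that
\begin{equation}\label{eq:erf}
\|\cN(m,I)-\Gamma\|_{TV}=\erf\big(\sqrt{\cE(m)/8}\big).
\end{equation}
For $m\in H$ and $\|A\|<1$, let $f_{m,A}$ be the density of $\cN(m,I-AA^*)$ with respect to $\Gamma$.

\begin{lem}\label{lem:gauss}
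With $R=A^*A'$, we have $\int f_{m,A}f_{m',A'}\,d\Gamma\leq\det(I-RR^*)^{-1/2}e^{\cE(m,m')}$.
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that $A$ and $A'$ are invertible, and write $m=Aa$, $m'=A'a'$. The Mehler kernel $k_A(a,b)=f_{Aa,A}(b)$ is the density, with respect to $\Gamma\otimes\Gamma$, of a pair of standard Gaussian vectors with cross-covariance $A$. Hence $k_A(a,b)=k_{A^*}(b,a)$, and composing the two Gaussian transitions shows that the integral equals $k_R(a',a)$. Let $s_i$ be the singular values of $R$, and $a_i,a_i'$ the coordinates of $a,a'$ in the left and right singular bases. Then
\[
k_R(a',a)=\prod_i\frac1{\sqrt{1-s_i^2}}\exp\Big(s_ia_ia_i'-\frac{s_i^2(a_i^2+a_i'^2-2s_ia_ia_i')}{2(1-s_i^2)}\Big).
\]
The fractions in the exponent are non-negative, and $\sum_is_ia_ia_i'=\cE(a,Ra')=\cE(m,m')$.
\end{proof}

\section{Evolution of the mean for arbitrary functions}\label{sec:mean}

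Fix $h\in H$ and set
\[
F(t)=\e[\cE(\mu_t)],\qquad\overline F(t)=\cE(e^{-t\lapl}h),\qquad D(t)=\e[\cE(\mu_t-e^{-t\lapl}h)]=F(t)-\overline F(t).
\]
Summing $F(t)$ over $h$ in an orthonormal basis of $H$ gives $q(t)$. Energy and martingale computations like those below were used by Aldous and Lanoue \cite{AL} for the averaging process, and by Banerjee and Burdzy \cite{BB} for $\mu_t$ without a boundary. The time scale $n^{d+4}$ behind Theorem \ref{thm:1}(a) already appears in the estimates of \cite{BB} on the torus. In this section $C$ denotes a universal constant.

\subsection{An energy identity}

\begin{lem}\label{lem:energy}
We have $F'(t)=-\e\|\lapl\mu_t\|_\pi^2\leq-\lambda F(t)$, and
\[
\int_0^\infty F\leq\frac32\|h\|_\pi^2,\qquad\int_0^\infty D=\frac12\cE(h),\qquad D(t)\leq\frac{2\cE(h)}{\sqrt t}.
\]
In particular $q(t+s)\leq e^{-\lambda s}q(t)$.
\end{lem}

\begin{proof}
For any $f$,
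\[
\cE(A_xf)=\cE(f)-\pi(x)\lapl f(x)^2,\qquad\|A_xf\|_\pi^2=\|f\|_\pi^2-2\pi(x)f(x)\lapl f(x)+\pi(x)\lapl f(x)^2.
\]
Summing over $x$ gives the formula for $F'$, and also $\frac{d}{dt}\big(\e\|\mu_t\|_\pi^2+F(t)\big)=-2F(t)$. Therefore $2\int F=\|h\|_\pi^2+\cE(h)$, while $2\int\overline F=\|h\|_\pi^2$. Both claims on integrals follow.

The bound on $D(t)$ is trivial for $t\leq1$. For $t>1$, choose $s\in[t-\sqrt t,t]$ with $D(s)\leq\cE(h)/(2\sqrt t)$. As $\overline F$ is convex and non-increasing, $\overline F(s)-\overline F(t)\leq\cE(h)/\sqrt t$. We conclude with $D(t)\leq F(s)-\overline F(t)=D(s)+\overline F(s)-\overline F(t)$.
\end{proof}

\subsection{Approximation of the evolution}

\begin{pro}\label{prop:conc}
For $t\geq1/\lambda$,
\begin{equation}\label{eq:rec}
D(t)\leq\lambda\kappa\int_0^te^{-2\lambda(t-s)}|F'(s)|\,ds+2\sqrt\lambda\,F(t-1/\lambda).
\end{equation}
There is a universal $\delta_0>0$ such that, if $t\geq2/\lambda$ and $\delta(t):=\sqrt\lambda+\kappa\lambda^2t\leq\delta_0$, then
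\begin{equation}\label{eq:conc}
D(t)\leq\lambda e^{-2\lambda t}\big(\kappa\,\cE(h)+C\delta(t)\|h\|_\pi^2\big),
\end{equation}
and consequently
\begin{equation}\label{eq:conc2}
D(t)\leq C\delta(t)e^{-2\lambda t}\cE(h),\qquad F(t)\leq Ce^{-2\lambda t}\cE(h).
\end{equation}
\end{pro}

\begin{proof}
The process $s\mapsto e^{-(t-s)\lapl}\mu_s$ on $[0,t]$ is a martingale of finite variation, whose final variance in $H$ is $D(t)$. By the Markov property and Lemma \ref{lem:energy}, the interval $[t-1/\lambda,t]$ contributes at most $2\sqrt\lambda F(t-1/\lambda)$. A ring at $x$ at time $s=t-u$ causes a jump of energy
\[
\pi(x)\lapl\mu_{s^-}(x)^2\cdot(\lapl e^{-2u\lapl})(x,x).
\]
For $u\geq1/\lambda$ and $a\geq\lambda$ we have $ae^{-ua}\leq\lambda e^{-u\lambda}$ and $e^{-ua}\leq e^{-u\lambda}e^{1-a/\lambda}$. By the spectral theorem, the second factor above is then at most $\lambda\kappa e^{-2\lambda u}$. Summing over $x$ and integrating proves \eqref{eq:rec}.

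Now let $b=\lambda\|h\|_\pi^2$, $\Phi(s)=e^{2\lambda s}F(s)$ and $m=\max_{[1/\lambda,t]}\Phi$. Since $F$ is non-increasing and $\int F\leq3b/(2\lambda)$, we have $\int_0^{1/\lambda}\Phi\leq Cb/\lambda$, and $\Phi\leq Cb$ on $[1/\lambda,2/\lambda]$. For $s\in[2/\lambda,t]$, integration by parts in \eqref{eq:rec} yields
\[
e^{2\lambda s}D(s)\leq\lambda\kappa\Big(\cE(h)+2\lambda\int_0^s\Phi\Big)+2e^2\sqrt\lambda\,m\leq\lambda\kappa\,\cE(h)+C\delta(t)(b+m).
\]
Also $e^{2\lambda s}\overline F(s)\leq b$ and $\lambda\kappa\cE(h)\leq2b$. Hence $m\leq Cb+C\delta(t)(b+m)$, which gives $m\leq Cb$ if $\delta_0$ is small. The last display at $s=t$ is now \eqref{eq:conc}. Finally \eqref{eq:conc2} follows from $b\leq\cE(h)$ and $\lambda\kappa\leq\delta(t)$.
\end{proof}

\subsection{The first eigenfunction}

Let $\phi\geq0$ satisfy $\lapl\phi=\lambda\phi$ and $\cE(\phi)=1$. As in Wilson's method \cite{Wil}, we follow $Z_t=\cE(\phi,M_t\phi)$.

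\begin{lem}\label{lem:Z}
If $\lambda<1$, then $Z_t>0$ and
\[
\e[Z_t^{-1}]\leq\exp\Big(\frac{\lambda t}{1-\lambda}\Big),\qquad\e[Z_t^{1/2}]\leq\exp\Big(-\frac{\lambda t}2-\frac{\lambda^2t}{8N}\Big).
\]
\end{lem}

\begin{proof}
A ring at $x$ lowers $Z_t$ by $\lambda\pi(x)\phi(x)\lapl M_t\phi(x)$. These amounts are non-negative by Lemma \ref{lem:mono}, and their sum is $\lambda Z_t$. So the ring multiplies $Z_t$ by $1-\xi_x$, where $\xi_x\geq0$ and $\sum_x\xi_x=\lambda$. Gronwall's lemma concludes, since
\[
\sum_x\Big(\frac1{1-\xi_x}-1\Big)\leq\frac\lambda{1-\lambda},\qquad\sum_x\big(\sqrt{1-\xi_x}-1\big)\leq-\sum_x\Big(\frac{\xi_x}2+\frac{\xi_x^2}8\Big)\leq-\frac\lambda2-\frac{\lambda^2}{8N}.\qedhere
\]
\end{proof}

\section{Estimates on the covariance matrix}\label{sec:var}

\subsection{The largest eigenvalue}

The next lemma is an analytic version of the Poisson count of jumps of the backward walk in \cite{GG,Bri}.

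\begin{lem}\label{lem:norm}
For all real $p\geq1$, we have $\p(\|M_t\|^2>1/2)\leq N\exp\big(p-t(1-e^{-p\lambda})\big)$.
\end{lem}

\begin{proof}
Summing Perron vectors of the connected components gives $u>0$ with $Pu\leq(1-\lambda)u$. Let $\zeta_t=M_tu/u$. By Lemma \ref{lem:mono}, $M_t^*M_tu\leq(\max\zeta_t)M_t^*u\leq(\max\zeta_t)u$. The matrix $M_t^*M_t$ has non-negative entries, so its spectral radius $\|M_t\|^2$ is at most $\max\zeta_t$.

The matrix $\widetilde P(x,y)=P(x,y)u(y)/u(x)$ has row sums at most $1-\lambda$. A ring at $x$ replaces $\zeta(x)^p$ by $(\widetilde P\zeta)(x)^p\leq(1-\lambda)^{p-1}\widetilde P(\zeta^p)(x)$. So $z_t=\e[\zeta_t^p]$ satisfies $z_t'\leq-z_t+(1-\lambda)^{p-1}\widetilde Pz_t$, whence $z_t\leq\exp(-t+t(1-\lambda)^p)$ at every site. Conclude by Markov's inequality and a union bound.
\end{proof}

\subsection{Negative dependence}

The eigenvalues of $\Theta_t$ behave like negatively dependent variables. Our proof adapts to projections the real-rootedness arguments for random swaps and reflections in \cite{BBL,MSS,HPS}. Negative dependence is also central to the proof of cutoff in \cite{Sal23}.

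\begin{pro}\label{prop:roots}
For any positive semi-definite operator $B$ on $H$, the polynomial $z\mapsto\e[\det(I+zB\Theta_t)]$ has only real roots. Consequently,
\[
\e[\det(I+B\Theta_t)]\leq\exp\big(\e[\tr B\Theta_t]\big),\qquad\Var(\tr B\Theta_t)\leq\tr B^2.
\]
\end{pro}

\begin{proof}
Work in an orthonormal basis of $H$. Let $\Omega$ be the convex open set of complex symmetric matrices with positive definite imaginary part. Call a polynomial $J(X)$ \textit{admissible} if it is a real linear combination of minors of $X$ (the empty minor being $1$), has a non-zero coefficient on $\det X$, and has no zero in $\Omega$. By the Cauchy--Binet formula, this notion does not depend on the orthonormal basis. The polynomial $\det(I+X)$ is admissible.

We claim that if $J$ is admissible and $\theta\in[0,1)$, then so is
\[
\widetilde J(X)=(1-\theta)J(X)+\theta J(A_xXA_x).
\]
Take $v_x$ as the first basis vector and let $E=I-A_x$. Then $A_xXA_x$ is $X$ with its first row and column set to zero, so only the absence of zeros needs a proof. We have $J(X+zE)=J(X)+zJ_1(X)$, where $J_1$ is a combination of minors avoiding the first row and column. Thus $J_1(A_xXA_x)=J_1(X)$. Moreover $J_1\not\equiv0$, because of the term $\det X$. Since $J_1(X)=\lim_{y\to+\infty}J(X+iyE)/(iy)$, Hurwitz's theorem shows that $J_1$ has no zero in $\Omega$.

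Fix $X\in\Omega$. Then $X+zE\in\Omega$ when $\im z\geq0$, and $A_xXA_x+zE\in\Omega$ when $\im z>0$. Locating the root of each of the two affine functions of $z$, we get
\[
\im\frac{J(X)}{J_1(X)}>0,\qquad\im\frac{J(A_xXA_x)}{J_1(X)}\geq0.
\]
Hence $\widetilde J(X)\neq0$, and the claim is proved.

Now sweep through $V$ a number $k>t$ of times, performing each update independently with probability $t/k$. Let $M$ be the resulting product of projections. By the claim, $\e[\det(I+M^*XM)]$ is admissible. For positive definite $B$, taking $X=zB$ shows that the real polynomial $\e[\det(I+zBMM^*)]$ has no root with $\im z>0$. Its roots are therefore real. As $k\to\infty$, the word of updates converges in law to $W_t$. By Hurwitz's theorem, real-rootedness passes to this limit, and then to semi-definite $B$.

The coefficients are non-negative, so $\e[\det(I+zB\Theta_t)]=\prod_i(1+z\alpha_i)$ with $\alpha_i\geq0$ and $\sum_i\alpha_i=\e[\tr B\Theta_t]$. The first inequality follows. Comparing the coefficients of $z^2$ gives
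\[
\e\big[(\tr B\Theta_t)^2-\tr(B\Theta_tB\Theta_t)\big]\leq\e[\tr B\Theta_t]^2,
\]
and $\tr(B\Theta_tB\Theta_t)\leq\tr B^2$ because $\|\Theta_t\|\leq1$.
\end{proof}

\begin{cor}\label{cor:lower}
For all $t\geq0$,
\[
\dist_0(t)\geq\max\Big\{1-\exp(-Ne^{-t}),\ 1-\frac{20}{q(2t)},\ \frac{e^{-2\lambda t}}7\Big\}.
\]
\end{cor}

\begin{proof}
A site that has not been updated has height exactly $0$. This gives the first bound.

For the second, let $Q=\e[\Theta_t]$, so that $\tr Q^2=q(2t)$ by \eqref{eq:double}. Under $\Gamma$, the statistic $\cE(f,Qf)$ has mean $\tr Q$ and variance $2q(2t)$. Under $\delta_0\scrP_t$, by \eqref{eq:law}, it has mean $\tr Q-q(2t)$ and variance
\[
2\,\e\big[\tr\big((Q(I-\Theta_t))^2\big)\big]+\Var(\tr Q\Theta_t)\leq3q(2t).
\]
Apply Chebyshev's inequality at the midpoint of the two means.

For the third, the statistic $\cos\cE(\phi,f)$ has mean $e^{-1/2}$ under $\Gamma$. Under $\delta_0\scrP_t$ its mean is $e^{-1/2}\e[e^{\cE(M_t^*\phi)/2}]$, which is at least $e^{-1/2}(1+e^{-2\lambda t}/2)$ by Jensen's inequality. Finally $e^{-1/2}/4>1/7$.
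\end{proof}

\subsection{Combining the mean and the covariance}

We bound an $L^2$ norm with two independent copies of the clocks, in the spirit of Miller and Peres \cite{MP}.

\begin{pro}\label{prop:L2}
Let $\nu\leq\rho_t$ be a measure supported on the words with $\|A_w\|^2\leq1/2$. Let $m_w\in H$ for each $w$, and let $B$ be an operator with $\|B\|\leq1$. Then $f=\int f_{m_w,A_wB}\,\nu(dw)$ satisfies
\[
\int f^2d\Gamma\leq e^{q(2t)}\Big(\iint e^{2\cE(m_w,m_{w'})}\nu(dw)\nu(dw')\Big)^{1/2}.
\]
\end{pro}

\begin{proof}
Let $R=A_w^*A_{w'}$. Its singular values are at most $1/2$, and they dominate those of $B^*RB$. Since $(1-y)^{-1}\leq1+2y$ on $[0,1/2]$, Lemma \ref{lem:gauss} gives
\[
\int f^2d\Gamma\leq\iint\det(I+2RR^*)^{1/2}e^{\cE(m_w,m_{w'})}\nu(dw)\nu(dw').
\]
Apply the Cauchy--Schwarz inequality. By \eqref{eq:double} and Proposition \ref{prop:roots}, the integral of $\det(I+2RR^*)$ is at most $\e[\det(I+2\Theta_{2t})]\leq e^{2q(2t)}$.
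\end{proof}

\begin{cor}\label{cor:upper}
For all $h,m\in H$ and $\eta>0$,
\[
\|\delta_h\scrP_t-\cN(m,I)\|_{TV}^2\leq e^{q(2t)+\eta}-1+\frac2\eta\,\e[\cE(\mu_t-m)]+2Ne^{1/\lambda-t/2}.
\]
\end{cor}

\begin{proof}
Take $B=I$ and $m_w=A_wh-m$. Let $\nu$ be the restriction of $\rho_t$ to $\{\|A_w\|^2\leq1/2,\ \cE(m_w)\leq\eta\}$, and let $1-\theta$ be its mass. The law of $h_t-m$ dominates $f\Gamma$, so its distance to $\Gamma$ is at most $\int(1-f)_+d\Gamma$. By Proposition \ref{prop:L2}, $\int(f-1)^2d\Gamma\leq e^{q(2t)+\eta}-1+2\theta$. Bound $\theta$ by Markov's inequality and Lemma \ref{lem:norm} with $p=1/\lambda$.
\end{proof}

\section{The mixing profile}\label{sec:profile}

\subsection{General graphs}\label{subsec:general}

\begin{proof}[Proof of Theorem \ref{thm:2}]
All times $t$ below have order $\lambda^{-1}\log r\gg\lambda^{-1}+\log N$, so the last term in Corollary \ref{cor:upper} tends to $0$.

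(a) Fix $\alpha\in(0,1)$. Lemma \ref{lem:energy} gives $F(1/\lambda)\leq(e^{-2}+2\sqrt\lambda)\cE(h)$ for every $h$. By the Markov property,
\[
F(t)\leq(e^{-2}+2\sqrt\lambda)^{\lfloor\lambda t\rfloor}\cE(h).
\]
For $t=\frac{1+\alpha}{2\lambda}\log r$ and $\cE(h)\leq r$, this yields $F(t)\leq r^{-\alpha+o(1)}$ and $q(2t)\leq Nr^{-2-2\alpha+o(1)}$. Corollary \ref{cor:upper} with $m=0$ shows that $\dist_r(t)\to0$.

For $t=\frac{1-\alpha}{2\lambda}\log r$, start from $h=\sqrt r\phi$. Given the clocks, $\cE(\phi,h_t)$ is normal with mean $\sqrt rZ_t$ and variance at most $1$. By Lemma \ref{lem:Z}, $\sqrt rZ_t\to\infty$ in probability, so $\dist_r(t)\to1$. This lower bound uses only $\lambda\to0$ and $r\to\infty$.

(b) Let $t=t_n(s)$, so that $re^{-2\lambda t}=e^{-2s}$ and $\delta(2t)\to0$. By \eqref{eq:conc2}, $D(t)\to0$ uniformly over $\cE(h)\leq r$, and $q(2t)\leq CNe^{-4s}/r^2\to0$. Corollary \ref{cor:upper} gives
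\begin{equation}\label{eq:approx}
\sup_{\cE(h)\leq r}\|\delta_h\scrP_t-\cN(e^{-t\lapl}h,I)\|_{TV}\to0.
\end{equation}
The maximum of $\cE(e^{-t\lapl}h)$ over this set is $e^{-2s}$, attained at $\sqrt r\phi$. We conclude by \eqref{eq:erf}.
\end{proof}

\begin{remark}
For the noisy initial law $\cN(h,I)$, also considered in \cite{Bri}, the conditional law is $\cN(\mu_t,I)$, and \eqref{eq:conc2} alone gives the profile. For deterministic initial conditions the scale $\sqrt N$ is needed. On $N/2$ disjoint edges with $P(x,y)=1-\lambda$, Jensen's inequality gives $q(2t)\geq\tr e^{-4t\lapl}\geq\frac N2e^{-4\lambda t}$. If $1\ll r\ll\sqrt N$, then $\dist_r(t_n(s))\to1$ by Corollary \ref{cor:lower}.
\end{remark}

\subsection{Boxes}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Constants may now depend on $d$. An $\ell^2$-orthonormal eigenbasis of $\lapl$ is given by
\[
\varphi_k(x)=(2/n)^{d/2}\prod_{i=1}^d\sin(\pi k_ix_i/n),\qquad k\in\Lambda_n,
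\]
with eigenvalues $\frac1d\sum_i(1-\cos(\pi k_i/n))\geq c|k|^2\lambda$. Therefore $\tr e^{-\lapl/\lambda}\leq C$ and $\kappa\leq Cn^{-d}$. For $n\geq3$, all eigenvalues but the first are at least $(1+2/d)\lambda$.

Summing \eqref{eq:rec} over an orthonormal basis of $H$ gives, for $t\geq1/\lambda$,
\[
q(t)\leq\tr e^{-2t\lapl}+\lambda\kappa N+2\sqrt\lambda\,q(t-1/\lambda)\leq C+\frac Cn\,q(t-1/\lambda).
\]
As $q(0)\leq n^d$, iterating $d$ times gives $q(d/\lambda)\leq C$. By Lemma \ref{lem:energy},
\begin{equation}\label{eq:qbox}
q(t)\leq Ce^{-\lambda t}\qquad\text{for }t\geq d/\lambda.
\end{equation}

\textit{Part (a), sufficiency and cutoff.} If $\log r\ll n^{d+2}$, then $\delta(t_n(s))\to0$. The proof of Theorem \ref{thm:2}(b) applies, with \eqref{eq:qbox} replacing the assumption $r\gg\sqrt N$. For the cutoff time with arbitrary $r\to\infty$, use this profile along the indices where $r\leq e^n$, and Theorem \ref{thm:2}(a) along the others.

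\textit{Part (b).} Let $t=t_n(s)$ and $\|h\|_\infty\leq a_n$. Then $\lambda\|h\|_2^2\leq Cr$, so \eqref{eq:conc} gives $D(t)\leq C(\kappa+\delta(t))e^{-2s}\to0$. Hence \eqref{eq:approx} holds over these $h$. With $\varphi=\varphi_{(1,\dots,1)}$,
\[
\cE(e^{-t\lapl}h)=\lambda e^{-2\lambda t}\langle h,\varphi\rangle^2+O\big(re^{-2(1+2/d)\lambda t}\big).
\]
The error tends to $0$. The main term is largest for $h\equiv a_n$. It then tends to $e^{-2s}$, because $\sum_x\varphi(x)=(2/n)^{d/2}\cot^d(\pi/2n)\sim(8n/\pi^2)^{d/2}$. Conclude by \eqref{eq:erf}.

\textit{Part (c).} Apply Corollary \ref{cor:upper} with $m=0$, $t=L/\lambda$ and $\eta=e^{-L/2}$, for a large constant $L$. By \eqref{eq:qbox} and $F(t)\leq re^{-L}$, we get $\tmix^r(\eps)=O(1/\lambda)$. The absence of cutoff follows from Theorem \ref{thm:3}, whose proof does not use the present one.

\textit{Part (a), necessity.} Pass to a subsequence along which $\log r/n^{d+2}$ is bounded below. There is $c>0$, independent of $s$, such that $t=t_n(s)\geq cN/\lambda^2$ for large $n$. Write $t=kT$ with $k$ an integer and $cN/\lambda^2\leq T\leq2cN/\lambda^2$. Taking $c$ small ensures $\delta(T)\leq\delta_0$.

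Let $\widehat M_u=e^{\lambda u}M_u$, and let $\Pi$ be the orthogonal projection onto $\phi$. For a random operator $X$ set
\[
\mathsf n(X)=\sup_{\cE(h)=1}\e[\cE(Xh)]^{1/2},\qquad\chi(X)=\sup_{\cE(h)=1}\e[\cE(Xh)^{1/4}]\leq\mathsf n(X)^{1/2}.
\]
Both quantities are sub-additive, and sub-multiplicative for independent operators. Let $\tau=\lambda^{-1}\log n$. By \eqref{eq:conc2} and the gap above $\lambda$, we have $\mathsf n(\widehat M_\tau-\Pi)\to0$ and $\mathsf n(\widehat M_{T-2\tau})\leq C$. Split $[0,T]$ into intervals of lengths $\tau$, $T-2\tau$ and $\tau$. Using Lemma \ref{lem:Z}, we get
\[
\chi(\widehat M_T)\leq\chi(\Pi\widehat M_{T-2\tau}\Pi)+o(1)=e^{\lambda(T-2\tau)/2}\,\e[Z_{T-2\tau}^{1/2}]+o(1)\leq e^{-c/8}+o(1).
\]
Hence $\chi(\widehat M_t)\leq\theta:=e^{-c/9}$ for large $n$. So for $\cE(h)\leq r$, the variable $Y=(e^{2s}\cE(\mu_t))^{1/4}$ has mean at most $\theta$.

Since $q(t)\to0$, Lemma \ref{lem:gauss} shows that $\e\|\cN(0,I-\Theta_t)-\Gamma\|_{TV}\to0$. By \eqref{eq:law} and \eqref{eq:erf}, uniformly in $h$,
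\[
\|\delta_h\scrP_t-\Gamma\|_{TV}\leq\e[\psi_s(Y)]+o(1),\qquad\psi_s(y)=\erf\Big(\frac{e^{-s}y^2}{2\sqrt2}\Big).
\]
On $\R_+$ the function $\psi_s$ is increasing, first convex and then concave. For $s$ negative enough, $\theta$ lies in the concave part and the tangent at $\theta$ is positive at $0$. Then $\psi_s$ lies below this tangent on all of $\R_+$. For such $s$ we obtain $\limsup\dist_r(t_n(s))\leq\psi_s(\theta)<\psi_s(1)=\Psi(s)$.
\end{proof}

\section{Cutoff on arbitrary graphs}\label{sec:cutoff}

Suppose that $\dist_r(t)\leq1-\eps$. We first show that the exponential moment in Proposition \ref{prop:L2} is then bounded on a set of words of probability $\eps/2$. Next we show that, after an additional time $O(1+\sqrt t)$, the word of updates contains a sample from this set with high probability. For super-harmonic functions the additional letters only help, and a burn-in of length $O(1/\lambda)$ reduces the problem to that case.

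\subsection{A converse to the second moment method}

We use P\'olya's inequality \cite{Pol}: if $g$ is a monic real polynomial of degree $k\geq1$ and $\beta>0$, then $\{s\in\R:|g(s)|\leq\beta^k\}$ has Lebesgue measure at most $4\beta$.

\begin{pro}\label{prop:converse}
Assume that $\dist_r(t)\leq1-\eps$ and $\cE(u)\leq(\eps/32)^2r$. There is a set $G$ of words with $\rho_t(G)\geq\eps/2$ such that $\nu_G=\rho_t(\cdot\mid G)$ satisfies
\[
\iint e^{2\cE(A_wu,A_{w'}u)}\nu_G(dw)\nu_G(dw')\leq\frac9{\eps^2}.
\]
\end{pro}

\begin{proof}
Let $\beta=\eps/16$ and $v=2u/\beta$, so that $\cE(v)\leq r$. Let $S$ be uniform on $[0,1]$ and independent of the dynamics, and set $Y=SM_tv+\sigma_t$. Its law $\mathcal L=\int_0^1\delta_{sv}\scrP_t\,ds$ is within distance $1-\eps$ of $\Gamma$. Let $\omega=d(\mathcal L\wedge\Gamma)/d\mathcal L$, which takes values in $[0,1]$. Then
\[
\e[\omega(Y)]\geq\eps,\qquad\e[\omega(Y)g(Y)]\leq\int g\,d\Gamma\quad\text{for all }g\geq0.
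\]
Define $G=\{w:\e[\omega(Y)\mid W_t=w]\geq\eps/2\}$. Then $\rho_t(G)\geq\eps/2$.

Fix $k\geq1$. Consider the symmetric tensor $T=\int(A_wv)^{\otimes k}\nu_G(dw)\in H^{\otimes k}$, and let $\ell_w=\langle T,(A_wv)^{\otimes k}\rangle$. We have
\[
b_k:=\iint\cE(A_wv,A_{w'}v)^k\,\nu_G(dw)\nu_G(dw')=\|T\|^2=\int\ell_w\,\nu_G(dw).
\]
Let $g$ be the Hermite polynomial on $H$ whose top-degree part is $f\mapsto\langle T,f^{\otimes k}\rangle$. It satisfies $\int g^2d\Gamma=k!\,b_k$.

Given $W_t=w$ and $\sigma_t$, the value $g(Y)$ is a polynomial in $S$ of degree at most $k$, with coefficient $\ell_w$ on $S^k$. By P\'olya's inequality,
\[
\p\big(|g(Y)|<\beta^k|\ell_w|\ \big|\ W_t=w\big)\leq4\beta=\eps/4.
\]
So for $w\in G$ we have $\e[\omega(Y)g(Y)^2\mid W_t=w]\geq\frac\eps4\beta^{2k}\ell_w^2$. Integrating over $G$,
\[
k!\,b_k\geq\e[\omega(Y)g(Y)^2]\geq\frac{\eps^2}8\beta^{2k}\int\ell_w^2\,\nu_G(dw)\geq\frac{\eps^2}8\beta^{2k}b_k^2.
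\]
Thus $b_k\leq8\eps^{-2}\beta^{-2k}k!$. The integral in the statement equals $1+\sum_{k\geq1}(\beta^2/2)^kb_k/k!$, which is at most $1+8\eps^{-2}$.
\end{proof}

\subsection{A sharp threshold for words}

We use Strassen's theorem \cite[Theorem 11]{Str} in the following form. Let $\nu,\nu'$ be probability measures on a countable partially ordered set, with $\nu(U)\leq\nu'(U)+\eta$ for every increasing set $U$. Then they admit a coupling $(W,W')$ with $\p(W\preceq W')\geq1-\eta$. The variance bound below follows Aldous's method for hitting times of monotone chains \cite{Ald}.

\begin{pro}\label{prop:words}
Let $\eta\in(0,1)$, $\rho_t(G)\geq\eta$ and $b\geq\frac2\eta\big(\sqrt t+\frac1\eta\big)$. There is a coupling of $W\sim\rho_t(\cdot\mid G)$ and $W'\sim\rho_{t+b}$ with $\p(W\preceq W')\geq1-\eta$.
\end{pro}

\begin{proof}
Let $U$ be a non-empty increasing set of words and $T=\inf\{s:W_s\in U\}$, so that $\rho_s(U)=\p(T\leq s)$. Waiting in turn for each letter of a fixed word of $U$ shows that $T$ has finite moments. We claim that
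\begin{equation}\label{eq:var}
\Var(T)\leq\e[T].
\end{equation}
Let $g(w)=\e[\inf\{s:wW_s\in U\}]$, where $wW_s$ is the concatenation. This function is non-increasing for $\preceq$. If $\tau_x$ is the first ring at $x$, then $wW_{\tau_x}\succeq wx$ and $\e[\tau_x]=1$. By the strong Markov property,
\[
0\leq g(w)-g(wx)\leq1.
\]
The Doob martingale of $T$ is $s\wedge T+g(W_s)$. It has finite variation, its jumps lie in $[-1,0]$, and their sum is $-g(\emptyset)=-\e[T]$. Since $\Var(T)$ is the expected sum of the squared jumps, \eqref{eq:var} follows.

Let $m=\e[T]$. If $\rho_t(U)\geq\eta^2$, Chebyshev's inequality gives $m\leq t+\sqrt m/\eta$, hence $\sqrt m\leq\sqrt t+1/\eta$. Then $t+b\geq m+\sqrt m/\eta$, and a second application gives $\rho_{t+b}(U)\geq1-\eta^2$. If $\rho_t(U)<\eta^2$, then $\rho_t(U\mid G)\leq\eta$. In both cases $\rho_t(U\mid G)\leq\rho_{t+b}(U)+\eta$, and Strassen's theorem applies.
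\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Constants $C$ now depend only on $\eps$. Let $\eta=\eps/4$ and $t=\tmix^r(1-\eps)$, which is finite by Corollary \ref{cor:upper} and Lemma \ref{lem:energy}. The function $\dist_r$ is $N$-Lipschitz, so $\dist_0(t)\leq\dist_r(t)\leq1-\eps$. By Corollary \ref{cor:lower},
\begin{equation}\label{eq:apriori}
Ne^{-t}\leq\log(1/\eps),\qquad q(2t)\leq20/\eps.
\end{equation}
Set $p=\log(e+\lambda t)/\lambda\geq1$. For $b\geq0$, Lemma \ref{lem:norm} gives
\[
\p(\|M_{t+b}\|^2>1/2)\leq Ne^{p-t+1/\lambda-b/2}\leq\log(1/\eps)\,e^{2p-b/2}.
\]
If $t\geq2\log N$ we take instead $p=1/\lambda$, and get the bound $e^{p-b/2}$. In either case, fix $b=C(\sqrt t+p)$ so large that this probability is at most $\eta$ and Proposition \ref{prop:words} applies. Let $h$ be any function with $\cE(h)\leq r$.

\textit{Reduction to a super-harmonic function.} Let $L=\eta^{-1}(32/\eps)^2$. By Lemma \ref{lem:energy}, $\int_0^\infty\e\|\lapl\mu_s\|_\pi^2\,ds\leq r$. So there is a deterministic $s_0\leq L/\lambda$ with $\e\|\lapl\mu_{s_0}\|_\pi^2\leq\lambda r/L$. The function
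\[
u=\lapl^{-1}|\lapl\mu_{s_0}|
\]
is super-harmonic, and $\cE(u)\leq\|\lapl\mu_{s_0}\|_\pi^2/\lambda$. Hence $\cE(u)\leq(\eps/32)^2r$ with probability at least $1-\eta$. We condition on a value $w_0$ of $W_{s_0}$ for which this holds, but not on the Gaussian noise. Write $h'=A_{w_0}h$, so that $|\lapl h'|=\lapl u$.

\textit{An $L^2$ bound with high probability.} Let $G$ be given by Proposition \ref{prop:converse} for $u$, and let $(W,W')$ be the coupling of Proposition \ref{prop:words}. The measure
\[
\nu(\cdot)=\p\big(W'\in\cdot\,,\ W\preceq W',\ \|A_{W'}\|^2\leq1/2\big)
\]
satisfies $\nu\leq\rho_{t+b}$ and has mass at least $1-2\eta$. Take two independent copies of the coupling. Lemma \ref{lem:mono}(ii) gives
\[
\iint e^{2\cE(A_wh',A_{w'}h')}\nu(dw)\nu(dw')\leq\iint e^{2K_u}\,d\nu\,d\nu\leq\iint e^{2K_u}\,d\nu_G\,d\nu_G\leq\frac9{\eps^2}.
\]
By \eqref{eq:law}, the conditional law of $h_{s_0+t+b}$ dominates $f\Gamma$, where $f=\int f_{A_wh',A_wA_{w_0}}\,\nu(dw)$. Proposition \ref{prop:L2}, the monotonicity of $q$ and \eqref{eq:apriori} yield
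\[
\int f\,d\Gamma\geq1-2\eta,\qquad\int f^2d\Gamma\leq\frac3\eps e^{20/\eps}.
\]

\textit{Relaxation.} By \eqref{eq:gap}, for $s_1=C/\lambda$ we have $\int(1-\scrP_{s_1}f)_+\,d\Gamma\leq3\eta$. By reversibility, the conditional law of $h_{s_0+t+b+s_1}$ dominates $(\scrP_{s_1}f)\Gamma$, so it is within $3\eta$ of $\Gamma$. Removing the conditioning costs at most $\eta$. The distance to equilibrium is non-increasing in time and $h$ was arbitrary, so
\[
\tmix^r(\eps)\leq t+b+s_1+L/\lambda\leq t+C(\sqrt t+p).
\]
This proves \eqref{eq:window} and its refinement.

\textit{The product condition.} Let $\eps<1/4$. Since $\lambda\leq1$, \eqref{eq:window} implies
\[
\lambda\tmix^r(1/4)\leq\lambda\tmix^r(\eps)\leq\lambda t+C\big(1+\sqrt{\lambda t}\big).
\]
If the left side diverges, then so does $\lambda t$, and $\tmix^r(\eps)/t\to1$. Conversely, cutoff implies $\tmix^r(1/4)\sim\tmix^r(\eps)$, while Corollary \ref{cor:lower} gives $\lambda\tmix^r(\eps)\geq\frac12\log\frac1{7\eps}$. Letting $\eps\to0$ shows that $\lambda\tmix^r(1/4)\to\infty$.

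Finally let $N\to\infty$ and $r\to\infty$. Along a subsequence where $\lambda$ is bounded below, the product condition follows from the first bound of Corollary \ref{cor:lower}. Along a subsequence where $\lambda\to0$, it follows from the lower bound in the proof of Theorem \ref{thm:2}(a).
\end{proof}

\end{document}
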